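# The saddle-loop curve of the Bogdanov–Takens system: exponential asymptotics, global bounds and Perko's third conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The saddle-loop curve $b=b^*(m)$ of the Bogdanov–Takens system is known to satisfy $b^*(m)=m-1+o(1/m)$. We show that the remainder is exponentially small and determine its exact asymptotics. We give elementary upper and lower bounds that improve the known explicit ones for every $m>0$. We also prove the last of Perko's three conjectures on this curve. No computer algebra is needed.

## 1. Known and new results

Consider
$$\frac{dx}{dt}=y,\qquad \frac{dy}{dt}=-m^2+by+x^2+xy,\qquad m>0. \tag{1}$$
This system has at most one limit cycle [5]. Perko [6] proved that it has a saddle loop for exactly one value $b=b^*(m)$, that $b^*$ is analytic, and that
$$\max(-m,m-1)<b^*(m)<m. \tag{2}$$
The limit cycle exists precisely when $b^*(m)<b<m$. Put
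$$\delta(m)=b^*(m)-m+1 .$$

To my knowledge, the best previous global results are the two main theorems of Gasull, Giacomini, Pérez-González and Torregrosa [3]. They state that $\delta(m)=o(1/m)$ as $m\to\infty$, and that
$$\max\Big(1-\frac{2m}7,\,0\Big)<\delta(m)<\min\Big(\frac{84+13m}{84+37m},\,\frac{25}{7m}\Big). \tag{3}$$
High-order expansions at $m=0$ are given in [4, 1, 2]. They are very accurate for small $m$, but they are local.

The results of [3] settle two of Perko's three conjectures. Perko writes the system as $u'=v$, $v'=u(u-1)+\mu_1v+\mu_2uv$. The loop curve is then $\mu_1=h(\mu_2)$, where $h$ is odd and
$$b^*(m)=m+\sqrt{2m}\,h(\sqrt{2m}).$$
His third conjecture, left open in [3, §6], says that $h$ has a unique maximum on $\mu_2<0$.

We prove the following three theorems.

**Theorem A.** As $m\to\infty$,
$$b^*(m)=m-1+\frac{4}{e^2\sqrt\pi}\,m^{3/2}\Big(\frac2e\Big)^{2m}\Big(1+\frac{23-2\pi^2}{24\,m}+O(m^{-2})\Big).$$
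The last factor has a complete asymptotic expansion in powers of $1/m$.

**Theorem B.** For every $m>0$,
$$\max\Big\{e^{-2m/7-2m^2/49},\ (2/e)^{2m}\Big\}<\delta(m)<\min\Big\{e^{-2m/7},\ 4(m+1)^2(2/e)^{2m}\Big\}.$$

In particular $(2/e)^{2m}<\delta(m)<e^{-2m/7}$, and the other two bounds show that neither exponential rate can be improved. Both sides of (3) are strictly improved for every $m>0$. Indeed, $e^{-\alpha-\alpha^2/2}>\max(1-\alpha,0)$ for $\alpha>0$, and $e^{-2m/7}<7/(7+2m)$, which is less than the right side of (3).

**Theorem C.** Perko's third conjecture is true. More precisely, $h$ has exactly one critical point on $(-\infty,0)$, and it is a nondegenerate global maximum.

The only earlier facts about (1) that we use are Perko's results quoted above. We blow up the saddle and compare two arcs of the loop over a common variable, in the spirit of Filippov's transformation for Liénard systems. Section 2 sets this up. Sections 3, 4 and 5 prove Theorems B, A and C respectively.

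## 2. The loop as a pair of graphs

Set
$$a=2m,\qquad c=m-b,\qquad p=1-c,\qquad \tau=a-c,\qquad \Delta=\sqrt{\tau^2+4a}.$$
By (2) we may restrict to the open set $0<c<\min(1,a)$. On the loop curve, $p=\delta(m)$.

In the half-plane $x<m$, put $\theta=m-x$ and $\xi=1-y/\theta$. Then (1) becomes
$$\frac{d\xi}{dt}=\xi\,(R(\xi)-\theta),\qquad \frac{d\theta}{dt}=(\xi-1)\theta,\qquad R(\xi)=a+1+p-\xi-\frac p\xi. \tag{4}$$
Along orbits,
$$\Big(1-\frac R\theta\Big)d\theta=\frac{1-\xi}{\xi}\,d\xi. \tag{5}$$
The zeros $\xi_\pm$ of $R$ satisfy $\xi_+\xi_-=p$, $\xi_+-\xi_-=\Delta$, $0<\xi_-<p$ and $a+1<\xi_+<a+1+p$. Also $R(p)=R(1)=a$, and the maximum of $R$ on $\xi>0$ is
$$R_*=R(\sqrt p)=a+(1-\sqrt p)^2 .$$

For $0\le R<R_*$, define
$$U=a-R,\qquad S=\sqrt{(U-c)^2+4U},\qquad T=\frac{U-c}{S},\qquad H_\pm=\frac{1\pm T}2. \tag{6}$$
The two inverse branches of $R(\xi)$ are $\xi=(U-c+2\pm S)/2$. On them, $\frac{1-\xi}\xi\,d\xi=H_\pm\,dR$. Since $dT/dU=2(U+c)/S^3>0$, the function $T$ decreases with $R$. Its value at $R=0$ is $T_0=\tau/\Delta\in(0,1)$.

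The separatrices of (1) that enter $x<m$ become the unstable separatrix of the saddle $(\xi_+,0)$ of (4) and the stable separatrix of the saddle $(\xi_-,0)$. Linearization gives $\theta/R\to1+H_\pm(0)>1$ at these saddles.

Follow each separatrix away from its saddle. By (4), it cannot leave $\{\theta>R\}$ before reaching $\xi=1$, so $\xi$ and $\theta$ are monotone along it. By (5), $\theta$ does not blow up. The separatrix cannot converge monotonically to $(1,a)$, which is a focus because $c^2<4a$. So each separatrix is a graph over $\xi$ that reaches $\xi=1$ at a height $\theta>a$. The saddle loop occurs exactly when the two heights agree.

Write $\theta=R\,\gamma_+(R)$ on the arc $1\le\xi\le\xi_+$, and $\theta=R\,\gamma_-(R)$ on the arc $\xi_-\le\xi\le p$. By the stable manifold theorem, the functions $\gamma_\pm>1$ are analytic in $R\in[0,a]$ and in the parameters.

On the loop curve, we extend $\gamma_\pm$ along the loop to $[0,R_*]$, that is, up to $\xi=\sqrt p$. Then $\gamma_+(R_*)=\gamma_-(R_*)$. For either sign, (5) reads
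$$R\gamma'=\frac{\gamma}{\gamma-1}(1+H-\gamma),\qquad\text{equivalently}\qquad \big(R(\gamma-\ln\gamma)\big)'+\ln\gamma=1+H. \tag{7}$$

We use the following positivity principle several times.

**(P)** Let $f,q$ be continuous on $[0,R_0)$, with $q(0)>0$ and $f\in C^1(0,R_0)$. If $Rf'+qf\ge0$, then $f\ge0$.

To see this, multiply by the integrating factor $\exp\int q\,dR/R$, which tends to $0$ as $R\to0$.

**Lemma 1.** On the loop curve, for $0\le R<R_*$:

(a) $\gamma_+\ge1+H_+$, $\ \gamma_-\le1+H_-$, and $\frac{3-T_0}2\le\gamma_-\le\gamma_+\le\frac{3+T_0}2$.

(b) $3\le\gamma_++\gamma_-\le3+T_0^2/3$.

In particular, $3/2\le\gamma_+<2$.

*Proof.* (a) The function $f=\gamma-1-H$ satisfies $Rf'+\frac\gamma{\gamma-1}f=-RH'$. Since $H_+'<0<H_-'$, (P) gives the first two inequalities. By (7), $\gamma_+'\le0\le\gamma_-'$. The remaining inequalities follow from the values at $0$ and $R_*$.

(b) Put $P=\ln(\gamma_+\gamma_-)$, $\bar P=R^{-1}\int_0^RP$ and $d=\gamma_++\gamma_--3$. Adding the two equations (7) and integrating gives
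$$d=P-\bar P=R\bar P'.$$
Hence $(Rd)'=RP'$. Since $\gamma_-'\ge0$ and $\gamma_-\le\gamma_+$, we have $P'\ge d'/\gamma_+$. Thus $R(1-1/\gamma_+)d'+d\ge0$, and (P) gives $d\ge0$.

It follows that $\bar P\ge P(0)=\ln\big(\frac94(1-\sigma)\big)$, where $\sigma=T_0^2/9$. Let $M=(\gamma_++\gamma_-)/2$. Since $P\le2\ln M$,
$$M-\ln M\le\frac{3-\bar P}2\le\frac32-\ln\frac32-\frac12\ln(1-\sigma).$$
The left side increases for $M>1$. At $M=\frac32(1+\sigma)$ it exceeds the right side by
$$\tfrac32\sigma-\ln(1+\sigma)+\tfrac12\ln(1-\sigma).$$
This is positive, because it vanishes at $\sigma=0$ and has derivative $\sigma(1-3\sigma)/(2-2\sigma^2)>0$. So $M\le\frac32(1+\sigma)$. ∎

## 3. Proof of Theorem B

In this section and the next, the parameters lie on the loop curve. Put $\ell=-\ln p$, so that $c=1-e^{-\ell}$. For $k\ge0$, let
$$\mathcal M_k=\int_{\xi_-}^{\xi_+}R(\xi)^k\,\frac{1-\xi}\xi\,d\xi=\int_0^{R_*}R^k(H_--H_+)\,dR .$$
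Insert (7) and integrate by parts. The boundary terms at $R_*$ cancel, leaving
$$\mathcal M_k=\int_0^{R_*}R^k\,(k\Lambda-k-1)\ln\frac{\gamma_+}{\gamma_-}\,dR,\qquad \Lambda=\frac{\gamma_+-\gamma_-}{\ln(\gamma_+/\gamma_-)}. \tag{8}$$

We have $\Lambda=Mt/\operatorname{artanh}t$, where $t=(\gamma_+-\gamma_-)/(\gamma_++\gamma_-)\le T_0/3$. For $0<t\le1/3$,
$$1\le\frac{\operatorname{artanh}t}{t}\le1+\frac{t^2}3+\frac{t^4}{5(1-t^2)}\le1+\frac{9t^2}{25}.$$
Lemma 1 therefore gives
$$\frac{3/2}{1+T_0^2/25}\le\Lambda\le\frac32+\frac{T_0^2}6 .$$
By (8),
$$\mathcal M_{k_1}\le0\le\mathcal M_{k_2},\qquad\text{where}\quad k_1=\frac6{3+T_0^2},\quad k_2+1=\frac3{1-2T_0^2/25}. \tag{9}$$
Note that $3/2<k_1<2<k_2$. The next lemma turns these signs into explicit inequalities.

**Lemma 2.** Let $k>1$ and $f\in C^1[0,\infty)$, with $f(0)=0$ and $f'>0$. Regarding $c=1-e^{-\ell}$ as a function of $\ell$, put
$$\mathcal D=f\,(f'-1-kc)-c\,(2kf'+2k+2).$$
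If $\mathcal D\ge0$ on $(0,\infty)$, then $\mathcal M_k\ge0$ implies $\tau\le f(\ell)$. The same holds with these three inequalities reversed.

*Proof.* Substitute $\xi=\sqrt p\,e^w$, and put $C=(1+\tau/2)e^{\ell/2}$. Then $R=2\sqrt p\,(C-\cosh w)$. By symmetry in $w$, $\mathcal M_k$ has the sign of $e^{\ell/2}-g(C)$, where
$$g(C)=C-\frac{I_{k+1}}{I_k},\qquad I_k=\int_0^{\operatorname{arcosh}C}(C-\cosh w)^k\,dw .$$
We have $dI_k/dC=kI_{k-1}$. Integrating the $w$-derivative of $\sinh w\,(C-\cosh w)^k$ gives
$$(2k+1)CI_k=(k+1)I_{k+1}+k(C^2-1)I_{k-1}.$$
These relations yield the Riccati equation
$$(C^2-1)g'=k+Cg-(k+1)g^2,\qquad g(1^+)=1 .$$

Define $\tilde g(C)$ parametrically by $C=(1+f(\lambda)/2)e^{\lambda/2}$ and $\tilde g=e^{\lambda/2}$, for $\lambda\ge0$. Direct substitution gives
$$k+C\tilde g-(k+1)\tilde g^2-(C^2-1)\tilde g'=\frac{e^\lambda\,\mathcal D(\lambda)}{2f'+2+f}.$$
The left side equals
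$$(C^2-1)(g-\tilde g)'+\big((k+1)(g+\tilde g)-C\big)(g-\tilde g).$$
If $\mathcal D\ge0$, then (P), in the variable $C-1$, gives $g\ge\tilde g$.

Now choose $\lambda$ to correspond to the actual value of $C$. Then $\mathcal M_k\ge0$ gives $\ell\ge\lambda$, and hence $\tau\le f(\lambda)\le f(\ell)$. The reversed case is identical. ∎

We now prove the four bounds of Theorem B.

**Step 1: $p<e^{-a/7}$.** Take $k=k_2$, $n=2k+2$ and $f=n\ell-\frac23(\ell-c)$. Then
$$\mathcal D=\big(n-\tfrac23\big)(\ell-c)\big(2k+1-(k+\tfrac23)c\big)-\big(nk+\tfrac43\big)c^2 .$$
Comparing power series in $c$ gives $\ell-c\ge\frac{c^2}{2}(1-\frac23c)^{-1}$. Since $k+\frac23\le\frac23(2k+1)$, we get $\mathcal D\ge(k-2)c^2/3\ge0$. By Lemma 2, $\tau\le f(\ell)$, that is,
$$a\le7\ell+(n-6)\ell-\tfrac53(\ell-c).$$
Also $\tau\le n\ell\le150\ell/23$ and $\tau<a$. Therefore
$$n-6=\frac{12\tau^2}{23\tau^2+100a}\le\frac{12\tau}{23\tau+100}\le\frac{36}{23}\cdot\frac{\ell}{3\ell+2}<\frac53\cdot\frac\ell{\ell+2}.$$
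Finally, $\ell-c\ge\ell^2/(\ell+2)$, because $e^{-\ell}\ge(2-\ell)/(2+\ell)$. Hence $a<7\ell$.

**Step 2: $p>e^{-a/7-a^2/98}$.** Take $k=k_1$ and $f=(k+1)(\ell+c+c^2/3)$. Then
$$f'-1-kc=(1-c)\big(2k+1+\tfrac23(k+1)c\big).$$
Using $(1-c)\ell\le c-c^2/2$, we find
$$\frac{\mathcal D}{(k+1)c}\le-\frac{2k-1}6\,c-\frac{k+10}9\,c^2-\frac{2(k+1)}9\,c^3<0 .$$
By Lemma 2, $\tau\ge f(\ell)$. Since $3/(k_1+1)=1+\tau^2/(5\tau^2+18a)$, this says
$$3\ell+4c+c^2-a\le\frac{\tau^3}{5\tau^2+18a}. \tag{10}$$

Put $\alpha=a/7$, $\ell_1=\alpha+\alpha^2/2$ and $c_1=1-e^{-\ell_1}$. Suppose that $\ell\ge\ell_1$, so that $c\ge c_1$. We contradict (10) in two cases.

*Case $\alpha\le0.8$.* Here $dc_1/d\alpha=(1+\alpha)e^{-\ell_1}\ge1-\alpha^2$. So $c\ge\alpha-\alpha^3/3$ and $\tau\le6.22\alpha$. Then (10) implies
$$\frac52-\frac43\alpha-\frac23\alpha^2\le\frac4{2+3\alpha}.$$
The left side is concave and the right side is convex. The inequality fails at $\alpha=0$ and at $\alpha=0.8$, so it fails throughout.

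*Case $\alpha\ge0.8$.* Since $\tau\le7\alpha$, the right side of (10) is at most $49\alpha^2/(35\alpha+18)\le1.4\alpha-0.438$. So (10) implies
$$1.5(\alpha-1.8)^2+4c_1+c_1^2\le4.422 .$$
The function $c_1(\alpha)$ is increasing and concave, with $c_1(0.8)>0.673$ and $c_1(1.4)>0.907$. For $\alpha\ge1.4$, the left side therefore exceeds $4.45$. For $\alpha=0.8+s$ with $0\le s\le0.6$, we have $c_1\ge0.673+0.39s$. The left side is then at least $4.64-0.92s+1.5s^2>4.49$. Both are contradictions.

Thus $\ell<\ell_1$. In particular $p>1-\alpha$, which recovers the inequality
$$a>7c \tag{11}$$
of [3].

**Step 3: $p<(a+2)^2(2/e)^a$.** For $k=0$, identity (8) reads
$$\ln p=2\ln\xi_+-\Delta+\int_0^{R_*}\ln\frac{\gamma_+}{\gamma_-}\,dR. \tag{12}$$
The claim follows from $\gamma_+/\gamma_-<2$, $\ R_*=(\sqrt{\xi_+}-\sqrt{\xi_-})^2<\Delta$, $\ \Delta>a$ and $\xi_+<a+2$.

**Step 4: $p>(2/e)^a$.** For $a\le16$ this follows from Step 2, because $\frac17+\frac{16}{98}<1-\ln2$.

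Let $a\ge16$. By Step 1, $p<0.11$, so $\Delta<a+1.11$. For $U\ge1$ we have $T\ge(U-1)/(U+1)$. By Lemma 1(a),
$$\ln\frac{\gamma_+}{\gamma_-}\ge\ln\frac{3+T}{3-T}\ge\ln\frac{2U+1}{U+2}\ge\ln2-\frac3{2U+1}.$$
The integrand in (12) is nonnegative, so we may keep only the range $1\le U\le a$. This gives
$$\ln p\ge2\ln(a+1)-a-1.11+(a-1)\ln2-\tfrac32\ln\tfrac{2a+2}3 .$$
Hence $p>0.3\sqrt{a+1}\,(2/e)^a>(2/e)^a$. Theorem B is proved. ∎

## 4. Proof of Theorem A

Fix an integer $N\ge2$ and put $A=a+1$. Write $\equiv$ for equality up to $O(a^{-N})$ as $a\to\infty$.

By Theorem B, $p$ is exponentially small. So $R_1=A-a^{-N-1}$ is less than $R_*$ for large $a$. Let $(\xi_1,\theta_1)$ be the point of the loop with $R=R_1$ and $\xi_1>\sqrt p$. Then $\xi_1\sim a^{-N-1}$, and $3a/2\le\theta_1\le2A$ by Lemma 1. We compute the value $X_1$ of
$$X=\xi e^{-\xi}\,\theta^{A}e^{-\theta}$$
at this point in two ways.

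**From the stable side.** On the arc $\xi_-\le\xi\le\xi_1$, the coordinate $\theta$ increases from $0$ to $\theta_1$. By (5),
$$\frac{dX}{d\theta}=p(1-\xi)e^{-\xi}\theta^ae^{-\theta}+\frac{\xi X}\theta .$$
The part of the Gamma integral beyond $3a/2$ is an exponentially small fraction of the whole. So the first term integrates to $p\,\Gamma(A)(1+O(a^{-N}))$.

Since $X$ increases, the integral of the second term over $[1,\theta_1]$ is at most $\xi_1X_1\ln\theta_1=O(a^{-N})X_1$. Its integral over $[0,1]$ is at most $1$. This is negligible, because $p\,\Gamma(A)>(2/e)^a\Gamma(a+1)$. Hence
$$\ln X_1\equiv\ln p+\ln\Gamma(A). \tag{13}$$

**From the unstable side.** By (5),
$$d(\ln\xi-\xi+R\ln\theta-\theta)=\ln\theta\,dR .$$
Put $\psi=\ln(2/\gamma_+)\in[0,\ln\frac43]$, so that $\ln\theta=\ln(2R)-\psi$. Integrating from $R=0$ to $R_1$, and using $\xi_+=A+O(p)$, we get
$$\ln X_1\equiv\ln A-2A+A\ln(2A)-\int_0^{R_1}\psi\,dR. \tag{14}$$

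**The remaining integral.** Put $F=2(1-e^{-\psi})-\psi$. Since $dF/d\psi\in[\frac12,1]$, we have $F\ge0$ and $\psi=F+G(F)$. Here $G\ge0$ is a fixed smooth function with $G(F)=F^2+O(F^3)$. Equation (7) for $\gamma_+$ becomes
$$(RF)'+\psi=1-H_+=\frac{1-p/\xi}{\xi-p/\xi}. \tag{15}$$
On $[0,R_1]$, the right side equals $1/(A-R)$ up to a uniformly exponentially small error. Multiply (15) by $A-R$ and integrate by parts. With $r=R/A$, the result is
$$\int_0^{R_1}\psi\,dR\equiv1+A\int_0^{R_1/A}r\,G(F)\,dr. \tag{16}$$

Define $\mathcal Af(r)=r^{-2}\int_0^rtf(t)\,dt$. Multiplying (15) by $R$ and integrating gives, up to an exponentially small error,
$$F=\frac{f_1}A-\mathcal A\big(G(F)\big),\qquad f_1(r)=\frac{-\ln(1-r)-r}{r^2}. \tag{17}$$
The function $f_1\ge\frac12$ is increasing, so $\mathcal A(f_1^j)\le f_1^j$ for every $j\ge1$. Also $f_1/A$ is uniformly bounded on $[0,R_1/A]$.

Since $G\ge0$, equation (17) gives $0\le F\le2f_1/A$. Repeated substitution in (17) then gives
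$$F=\sum_{j=1}^NA^{-j}f_j(r)+O\big((f_1/A)^{N+1}\big),$$
where the functions $f_j=O(f_1^j)$ do not depend on $A$.

Insert this in (16). Every power of $f_1$ is integrable on $[0,1]$. Since the singularity of $f_1$ is logarithmic, moving the upper limit to $1$ costs $O(a^{-N})$. So (16) has an expansion in powers of $1/A$ up to $O(A^{-N})$, which begins
$$1+\frac1A\int_0^1rf_1^2\,dr .$$
Put $\varphi=r^2f_1$, so that $\varphi'=r/(1-r)$. Integration by parts gives
$$\int_0^1rf_1^2\,dr=\int_0^1(r^{-2}-1)\varphi\varphi'\,dr=\int_0^1\frac{1+r}r\,\varphi\,dr=\frac{\pi^2}6-\frac12 .$$

Combining this with (13), (14) and Stirling's series yields
$$\ln p=A\ln\frac2e+\frac32\ln A-1-\frac12\ln(2\pi)-\Big(\frac{\pi^2}6-\frac5{12}\Big)\frac1A+O(A^{-2}).$$
Since $N$ was arbitrary, the expansion continues to all orders. Substituting $A=2m+1$ proves Theorem A. ∎

## 5. Proof of Theorem C

Use the parameters $\mu=\sqrt a$ and $\nu=c/\mu$. The loop curve is $\nu=\nu^*(\mu)=h(-\mu)$. Normalize by
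$$\vartheta=\theta/a,\qquad \rho=R/a,\qquad E=\vartheta-1-\ln\vartheta .$$
Let $E^u$ and $E^s$ be the values of $E$ where the unstable and stable separatrices reach $\xi=1$. Since $\vartheta>1$ there, the loop curve is the zero set of
$$\Phi(\mu,\nu)=E^s-E^u .$$

In this section, dots denote parameter derivatives at fixed $\nu$:
$$\dot f=\mu\,\partial_\mu f,\qquad \ddot f=\mu^2\partial_\mu^2f .$$

**Proposition 3.** At every point of the loop curve:

(i) $\partial_\nu\Phi>0$.

(ii) If $c\le\frac12$, then $\dot\Phi<0$.

(iii) If $c\ge\frac12$, then $\ddot\Phi>\frac65\dot\Phi$.

The proposition implies Theorem C. At a critical point of $\nu^*$ we have $\dot\Phi=0$, so $c>\frac12$ by (ii). By (i) and (iii),
$$(\nu^*)''=-\partial_\mu^2\Phi/\partial_\nu\Phi<0$$
there. So every critical point is a nondegenerate local maximum, and there is at most one. By (11), $0<\nu^*(\mu)<\min(\mu/7,1/\mu)$, so a global maximum exists.

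It remains to prove the proposition. All estimates below are evaluated at a point of the loop curve.

### 5.1 Variational equations

On the arcs $\xi\ge1$ and $\xi\le p$, take $\rho\in[0,1]$ as the independent variable, and hold it fixed in parameter derivatives. With $H=H_+$ or $H=H_-$ respectively, (5) becomes
$$(\vartheta-\rho)(\ln\vartheta)'=H. \tag{18}$$
With $u=1-\rho$,
$$T=\frac{\mu u-\nu}{\sqrt{(\mu u-\nu)^2+4u}} .$$
Put $\chi=U/S$ and $B=2U^2/S^3=2\chi H_+H_-$. Then
$$\dot H_\pm=\pm B,\qquad \ddot H_\pm=\mp3\chi TB .$$
Since $c<1$ and $U\ge0$, we have $U+c\le S$. Therefore
$$0\le\chi\le H_+,\qquad 0\le B\le2H_+^2(1-H_+)\le\tfrac8{27}. \tag{19}$$

Put $\kappa=\rho/(\vartheta-\rho)=1/(\gamma-1)$, and define
$$\mathcal Lf=(\vartheta-\rho)f'+(\kappa+1)Hf=\big((\vartheta-\rho)f\big)'+f,\qquad \omega(\rho)=\exp\Big(-\int_\rho^1\kappa(t)\frac{dt}t\Big).$$
For $f\in C^1[0,1]$,
$$\omega\,(\vartheta-\rho)\,f=\int_0^\rho\omega\,\mathcal Lf. \tag{20}$$
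In particular, $\mathcal Lf\ge0$ implies $f\ge0$.

Let $v=\mu\,\partial_\mu\ln\vartheta$ and $w=\mu^2\partial^2_\mu\ln\vartheta$. Both are smooth on $[0,1]$, because $\vartheta=\rho\gamma$. Differentiating (18) gives
$$\mathcal Lv=\dot H,\qquad \mathcal Lw=\ddot H-2(\kappa+1)\dot Hv+(\kappa+1)(2\kappa+1)Hv^2. \tag{21}$$
We also have
$$\mathcal L(v^2)=2\dot Hv-(\kappa+1)Hv^2,\qquad \mathcal L\kappa=1+\kappa .$$
At $\rho=1$,
$$\dot E=(\vartheta-1)v,\qquad \ddot E=(\vartheta-1)\big(w+(\kappa+1)v^2\big). \tag{22}$$

### 5.2 The unstable separatrix

We show that
$$a\dot E^u>\tfrac12c^{3/2},\qquad \ddot E^u\le\tfrac65\dot E^u. \tag{23}$$
By Lemma 1, $1\le\kappa\le2$ on this arc. Hence $\omega\ge\rho^2$, and $\omega/\rho^2$ is a nondecreasing function of $U$. Write $U=ct$. Then
$$4ct\le S^2\le c(1+t)^2,$$
and (11) gives $\rho\ge1-t/7$. By (20)–(22),
$$a\dot E^u=\int_0^a\omega B\,dU\ge c^{3/2}\int_0^7\Big(1-\frac t7\Big)^2\frac{2t^2\,dt}{(1+t)^3}=\frac6{49}(97\ln2-63)\,c^{3/2}.$$
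The constant is $0.518\ldots$, which proves the first inequality in (23).

Next, $\mathcal L(\frac4{27}\kappa-v)\ge\frac8{27}-B\ge0$, so $0\le v\le\frac4{27}\kappa$. Since $1\le\kappa\le2$ and $\kappa(8-2\kappa)\le8$,
$$\mathcal L(w+5v^2)=\ddot H_++(8-2\kappa)Bv+(\kappa+1)(2\kappa-4)H_+v^2\le\ddot H_++\tfrac{32}{27}B .$$
By (20) and (22),
$$\ddot E^u\le\int_0^1\omega\ddot H_+\,d\rho+\tfrac{32}{27}\dot E^u .$$
As $\frac{32}{27}<\frac65$, it suffices to show that the last integral is negative.

The function $-\ddot H_+=6U^3(U-c)/S^5$ changes sign once, from negative to positive, at $U=c$. Since $\omega/\rho^2$ is nondecreasing in $U$, it is enough to check the sign with $\rho^2$ in place of $\omega$. We have
$$c^{-5/2}\int_0^a\rho^2\,\frac{U^3(U-c)}{S^5}\,dU\ge-\int_0^1\frac{\sqrt t\,(1-t)}{32}\,dt+\int_2^3\Big(1-\frac t7\Big)^2\frac{t^3(t-1)}{(1+t)^5}\,dt .$$
The function $t^3(t-1)/(1+t)^5$ increases on $[2,3]$. So the right side is at least $-\frac1{120}+\frac{16}{49}\cdot\frac8{243}>0$. This proves (23).

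### 5.3 The stable separatrix for $\xi\le p$

Here $\mathcal Lv=-B$, so $v\le0$. Minimizing the quadratic in $v$ in (21), and using (19), gives
$$\mathcal Lw\ge3\chi TB-\frac{B^2}{H_-}=-\chi(1-2T)B\ge-\frac9{16}B .$$
The last step uses $0\le\chi\le(1+T)/2$ and $(1+T)(1-2T)\le\frac98$. Hence $\mathcal L(w-\frac65v)\ge0$. By (22),
$$\dot E\le0\quad\text{and}\quad\ddot E-\tfrac65\dot E\ge0\qquad\text{at }\xi=p. \tag{24}$$

### 5.4 The stable separatrix for $p\le\xi\le1$

Write $\xi=1-cs$ with $s\in[0,1]$, and now hold $s$ fixed in parameter derivatives. Thus (24) holds at $s=1$, and $E^s$ is the value of $E$ at $s=0$. On this arc,
$$\vartheta>\rho=1+\frac{\nu^2s(1-s)}{1-cs}\ge1 .$$
Equation (5) becomes
$$-\frac{dE}{ds}=\frac{\nu^2s}D,\qquad D=1-cs-Y,\qquad Y=\frac{\nu^2s(1-s)}{\vartheta-1}. \tag{25}$$
Here $D=(1-cs)(1-\eta)$, where $\eta=(\rho-1)/(\vartheta-1)\in[0,1)$.

Regard $Y$ as a function of $(s,E,\nu)$. Since $\vartheta-1$ is an increasing concave function of $E$, we have $Y_E\le0$ and $YY_{EE}\ge2Y_E^2$. Put
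$$q=-\nu^2sY_E/D^2\ge0,\qquad \mathcal Kf=-df/ds+qf .$$
Differentiate (25), using $\dot c=c$ and $\ddot c=0$:
$$\mathcal K\dot E=\frac{\nu^2s}{D^2}\,cs,\qquad \mathcal K\ddot E=\frac{\nu^2s}{D^2}\Big[\frac{2(cs+Y_E\dot E)^2}D+Y_{EE}\dot E^2\Big].$$
For $0<s<1$, the Cauchy–Schwarz inequality shows that the bracket is at least
$$\frac{2(cs+Y_E\dot E)^2}D+\frac{2(Y_E\dot E)^2}Y\ge\frac{2c^2s^2}{D+Y}=\frac{2c^2s^2}{1-cs}.$$

With $Q(s)=\int_0^sq$, every $f\in C^1[0,1]$ satisfies
$$f(0)=e^{-Q(1)}f(1)+\int_0^1e^{-Q}\,\mathcal Kf\,ds. \tag{26}$$
Put $z=cs$ and $\Omega=e^{-Q}(1-\eta)^{-2}$. Then (24) and (26) give
$$a\dot E^s\le\int_0^c\frac{\Omega\,z^2}{(1-z)^2}\,dz,\qquad a\big(\ddot E^s-\tfrac65\dot E^s\big)\ge\int_0^c\frac{\Omega\,z^2}{(1-z)^2}\Big(\frac{2z}{1-z}-\frac65\Big)dz. \tag{27}$$

We now bound the weight $\Omega$. By (25),
$$\frac{(\vartheta-1)^2}2\ge E\ge\int_s^1\frac{\nu^2t\,dt}{1-ct}\ge\rho-1 .$$
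Define $\varepsilon>0$ by $2\varepsilon^2=R_*/a-1$. Then $\rho-1\le\min\{(\vartheta-1)^2/2,\,2\varepsilon^2\}$, so $\eta\le\varepsilon$. By (11),
$$\varepsilon^2\le\frac{1-\sqrt p}{14(1+\sqrt p)} .$$
Thus $\varepsilon^2\le1/14$ always, and $\varepsilon^2\le1/42$ if $c\le\frac34$.

From (25), $q\,ds=\frac\eta{1-\eta}\,\frac{|d\vartheta|}{\vartheta-1}$. Since $\vartheta$ is monotone,
$$Q\le\frac1{1-\varepsilon}\int_0^\infty\min\Big(\frac12,\frac{2\varepsilon^2}{t^2}\Big)dt=\frac{2\varepsilon}{1-\varepsilon}.$$
Hence $e^{-2\varepsilon/(1-\varepsilon)}\le\Omega\le(1-\varepsilon)^{-2}$. Numerically,
$$0.69\le\Omega\le1.4\ \text{ if }c\le\tfrac34,\qquad 0.48\le\Omega\le1.87\ \text{ always}. \tag{28}$$

### 5.5 Proof of Proposition 3

(i) For $\rho<1$ we have $\partial_\nu T<0$, and $\mathcal L(\partial_\nu\ln\vartheta)=\partial_\nu H$. By (20), $\partial_\nu E^u<0$, and $\partial_\nu E>0$ at $\xi=p$. The right side of (25) is nondecreasing in $\nu$ at fixed $(s,E,\mu)$, so $\mathcal K(\partial_\nu E)\ge0$. By (26), $\partial_\nu E^s>0$.

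(ii) Let
$$J(c)=\int_0^c\frac{z^2\,dz}{(1-z)^2}=\frac c{1-c}+c+2\ln(1-c).$$
Its power series shows that $J(c)/c^{3/2}$ is increasing. The value of this ratio at $c=\frac12$ is less than $0.33$. For $c\le\frac12$, (27), (28) and (23) give
$$a\dot E^s\le1.4\cdot0.33\,c^{3/2}<\tfrac12c^{3/2}<a\dot E^u .$$

(iii) Let
$$V(c)=\int_0^c\frac{z^2}{(1-z)^2}\Big(\frac{2z}{1-z}-\frac65\Big)dz=\frac{c^3}{(1-c)^2}-\frac{21}5J(c).$$
The integrand is negative for $z<\frac38$ and positive for $z>\frac38$. The closed form gives
$$V(\tfrac38)>-0.012,\qquad V(\tfrac12)>0.022,\qquad V(\tfrac34)>2.6 .$$
If $\Omega_0\le\Omega\le\Omega_1$ and $c\ge\frac12$, the second integral in (27) is at least
$$\Omega_0V(c)+(\Omega_1-\Omega_0)V(\tfrac38).$$
We apply (28) in two ranges.

- For $\frac12\le c\le\frac34$, this exceeds $0.69\cdot0.022-0.71\cdot0.012>0$.
- For $c\ge\frac34$, it exceeds $0.48\cdot2.6-1.39\cdot0.012>0$.

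So $\ddot E^s>\frac65\dot E^s$. Subtracting the second inequality in (23) gives $\ddot\Phi>\frac65\dot\Phi$. This proves Proposition 3, and with it Theorem C. ∎
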